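# Deconvolution for an atomic distribution: a short proof of asymptotic normality

Claude

*Autonomous unpublished manuscript*

**Abstract:** Suppose that $X=Y+\sigma Z$ is observed $n$ times independently, where $Z$ is standard normal and independent of $Y$, and the law of $Y$ has an unknown mass $p<1$ at zero. Van Es, Gugushvili and Spreij proved that a plug-in kernel estimator of the density of the remaining part of this law is asymptotically normal at a fixed point. We derive their theorem from one elementary lemma and one application of the Cauchy–Schwarz inequality. The estimator is written as a ratio, and the estimator of $p$ in its denominator is compared with its own mean instead of with $p$. No rate for the bias is then required, and all smoothness and moment assumptions on $Y$ drop out.

**Contents**

1. Introduction
2. Main results
3. Proofs

## 1. Introduction

Suppose that the observations $X_1,\ldots,X_n$ are independent and distributed as $X=Y+\sigma Z$. Here $\sigma>0$ is known, and $Z$ is standard normal and independent of $Y$. We write $p=\mathrm P(Y=0)$ and assume that $p<1$. In the atomic deconvolution problem the conditional law of $Y$ given $Y\ne0$ has a density $f$, and both $f$ and $p$ are unknown.

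The case $p=0$ is classical deconvolution, for which kernel estimators go back to [1] and [12]. Their asymptotic normality is studied in [3], and with an explicit variance for normal errors in [5] and [6]. The problem with an atom was introduced by van Es, Gugushvili and Spreij [4] and by Lee et al. [10]. Later work covers minimax rates [7], sieve estimators [9], adaptation [2] and jumps of general distribution functions [11]. Our subject is the main result of [4], Theorem 2.5 there, of which we know no other proof.

We first recall the estimators. Let $\phi_{emp}(t)=n^{-1}\sum_{j=1}^ne^{itX_j}$, let $w$ and $k$ be kernels with Fourier transforms $\phi_w$ and $\phi_k$, and let $h=h_n$ and $g=g_n$ be positive bandwidths. The mass $p$ is estimated by

$$p_{ng}=\frac g2\int_{-1/g}^{1/g}\phi_{emp}(t)\phi_k(gt)e^{\sigma^2t^2/2}\,dt,\qquad \hat p_{ng}=\min(p_{ng},1-\epsilon_n),\tag{1.1}$$

where $0<\epsilon_n<1$. The density is estimated by

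$$f^*_{nhg}(x)=\frac1{2\pi}\int_{-\infty}^\infty e^{-itx}\,\frac{\phi_{emp}(t)e^{\sigma^2t^2/2}-\hat p_{ng}}{1-\hat p_{ng}}\,\phi_w(ht)\,dt.\tag{1.2}$$

Put

$$\hat f_{nh}(x)=\frac1{2\pi}\int_{-\infty}^\infty e^{-itx}\phi_{emp}(t)e^{\sigma^2t^2/2}\phi_w(ht)\,dt,\qquad w_h(x)=\frac1{2\pi}\int_{-\infty}^\infty e^{-itx}\phi_w(ht)\,dt.$$

Then (1.2) can be rearranged as

$$f^*_{nhg}(x)-w_h(x)=\frac{\hat f_{nh}(x)-w_h(x)}{1-\hat p_{ng}}.\tag{1.3}$$

The proof in [4] has two stages. The first, adapted from [6], treats $\hat f_{nh}(x)$ by a Laplace integral, a remainder estimate that uses $\mathrm E[X^2]<\infty$, and equidistribution of $(X-x)/h$ modulo $2\pi$. The second handles the two places where $\hat p_{ng}$ enters (1.2) separately. It uses a central limit theorem for $p_{ng}$, Hoeffding's inequality to pass to $\hat p_{ng}$, the delta method, and a rate for the bias of $p_{ng}$. That rate is the reason for assuming that $f$ is smooth and that $\phi_k$ is flat at the origin.

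We replace the second stage by a single inequality. In (1.3) the estimator $\hat p_{ng}$ occurs only once, and we substitute for it the constant $\mathrm E[p_{ng}]$. The cost of this substitution in $L^1$ is governed by the variance of $p_{ng}$ alone, and an $L^1$ bound also controls the centring. The first stage reduces to one lemma, which applies to $\hat f_{nh}(x)$ and to $p_{ng}$ alike and rests on dominated convergence.

Several ingredients are borrowed. The approximation of the summands by a cosine, the change of variables in Lemma 3.1 and its majorant are due to van Es and Uh [6]. For the sinc kernel and known $p=0$, the same authors dispensed with the second moment in [5]. The Cauchy–Schwarz inequality is combined with $1-\hat p_{ng}\ge\epsilon_n$ in [4], with $p$ as the point of comparison. That truncation cannot increase the error in estimating $p$ is noted in [7] and [2]. Asymptotic unbiasedness of Fourier estimators of a point mass needs no smoothness, as is known from [8] and [11]. What we add is the use of (1.3) with the comparison point $\mathrm E[p_{ng}]$, and the resulting shortening of the whole argument. None of these papers is needed to check the proofs.

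We work under two conditions.

**Condition 1.1.** *The functions $\phi_w$ and $\phi_k$ are real, even and integrable, and vanish outside $[-1,1]$. Moreover $\int_{-1}^1\phi_k(t)\,dt=2$, and there are real constants $A$, $C$ and $\alpha\ge0$ such that*

$$\phi_w(1-t)=At^\alpha+o(t^\alpha),\qquad\phi_k(1-t)=Ct^\alpha+o(t^\alpha)\qquad\text{as }t\downarrow0.$$

The second condition is expressed through

$$r_n(b)=n^{-1/2}\,b^{2+2\alpha}e^{\sigma^2/(2b^2)},\qquad b>0.$$

**Condition 1.2.** *As $n\to\infty$, the sequences $h$, $g$ and $\epsilon_n$ tend to zero, and*

$$\frac{r_n(g)}{\epsilon_n}=o\big(\min(1,r_n(h))\big).$$

Section 2 states a general limit theorem and then the theorem of [4], which is a special case. Both are proved in Section 3.

## 2. Main results

Throughout, $x\in\mathbb R$ is fixed and $N(0,0)$ denotes the point mass at zero. The first theorem does not require the existence of $f$.

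**Theorem 2.1.** *Let $Y$ be any real random variable with $p=\mathrm P(Y=0)<1$, and assume Conditions 1.1 and 1.2. Then, as $n\to\infty$,*

$$\frac{\sqrt n}{h^{1+2\alpha}e^{\sigma^2/(2h^2)}}\big(f^*_{nhg}(x)-\mathrm E[f^*_{nhg}(x)]\big)\xrightarrow{\mathcal D}N\left(0,\frac{A^2\,\Gamma(\alpha+1)^2}{2\pi^2(1-p)^2\,\sigma^{4+4\alpha}}\right).\tag{2.1}$$

For example, both $w$ and $k$ may be the sinc kernel, whose Fourier transform is $1_{[-1,1]}$. One may also take $h=\sigma(a\log n)^{-1/2}$, $g=\sigma(a'\log n)^{-1/2}$ and $\epsilon_n=1/\log n$, with $0<a'<a<1$. Neither choice is covered by [4].

We now state Theorem 2.5 of [4] with all of its hypotheses.

**Theorem 2.2** (van Es, Gugushvili and Spreij). *Let $Y=UV$, where $U$ and $V$ are independent, $U$ is Bernoulli with $\mathrm P(U=0)=p<1$, and $V$ has density $f$ and characteristic function $\phi_f$. In addition to Condition 1.1, assume the following.*

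*(i) $\mathrm E[X^2]<\infty$, $\phi_w$ is bounded and $\phi_w(0)=1$. For some $\gamma>1+2\alpha$ and some constant $B$, the function $|u|^\gamma\phi_f(u)$ is integrable and $\phi_k(t)=Bt^\gamma+o(t^\gamma)$ as $t\downarrow0$.*

*(ii) The bandwidths are $h=\sigma((1+\eta_n)\log n)^{-1/2}$ and $g=\sigma((1+\delta_n)\log n)^{-1/2}$, where $\eta_n\downarrow0$, $\delta_n\downarrow0$, $\eta_n>\delta_n$ and $(\eta_n-\delta_n)\log n\to\infty$. Furthermore,*

$$(1+2\alpha)\log\log n-\eta_n\log n\to\infty,\tag{2.2}$$

*and the same holds with $\delta_n$ in place of $\eta_n$.*

*(iii) $\epsilon_n\downarrow0$ and $\log\epsilon_n=o((\eta_n-\delta_n)\log n)$.*

*Then (2.1) holds.*

Hypothesis (i) will not be used. This is possible because (2.1) concerns only the fluctuations of the estimator about its mean. Centring at $f(x)$ calls for control of the bias, which is a separate question that we do not treat.

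## 3. Proofs

For an integrable function $\psi:[0,1]\to\mathbb R$ and $b>0$, define

$$T_n(\psi,b,x)=\frac1n\sum_{j=1}^n\int_0^1\cos\Big(\frac{s(X_j-x)}b\Big)\psi(s)e^{\sigma^2s^2/(2b^2)}\,ds.$$

Since $\phi_k$ and $\phi_w$ are even, the substitutions $s=gt$ and $s=ht$ give

$$p_{ng}=T_n(\phi_k,g,0),\qquad\pi h\hat f_{nh}(x)=T_n(\phi_w,h,x).\tag{3.1}$$

Independence of $Y$ and $Z$ yields

$$\mathrm E[\cos(t(X-x))]=e^{-\sigma^2t^2/2}\,\mathrm E[\cos(t(Y-x))],\tag{3.2}$$

and hence, by Fubini's theorem,

$$\mathrm E[T_n(\psi,b,x)]=\mathrm E\left[\int_0^1\cos\Big(\frac{s(Y-x)}b\Big)\psi(s)\,ds\right].\tag{3.3}$$

**Lemma 3.1.** *Let $\psi$ be integrable, with $\psi(1-t)=at^\alpha+o(t^\alpha)$ as $t\downarrow0$, and put $c=a\,\Gamma(\alpha+1)\sigma^{-2-2\alpha}$. If $b=b_n\to0$, then*

$$S_n=\frac{T_n(\psi,b,x)-\mathrm E[T_n(\psi,b,x)]}{r_n(b)}$$

*satisfies $\mathrm{Var}[S_n]\to c^2/2$ and $S_n\xrightarrow{\mathcal D}N(0,c^2/2)$.*

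*Proof.* We have $T_n(\psi,b,x)/r_n(b)=n^{-1/2}\sum_{j=1}^nK_b(X_j-x)$, where

$$K_b(y)=b^{-2-2\alpha}\int_0^1\cos(sy/b)\,\psi(s)\,e^{-\sigma^2(1-s^2)/(2b^2)}\,ds.$$

Choose $t_0\in(0,1)$ and $M$ such that $|\psi(1-t)|\le Mt^\alpha$ for $0<t\le t_0$. The range $s<1-t_0$ contributes at most $b^{-2-2\alpha}e^{-\sigma^2t_0/(2b^2)}\int_0^1|\psi|=o(1)$ in absolute value. On the remaining range substitute $s=1-b^2v$. Uniformly in $y$, this gives

$$K_b(y)=\int_0^\infty\cos\Big(\frac yb-bvy\Big)m_b(v)\,dv+o(1),$$

where

$$m_b(v)=b^{-2\alpha}\psi(1-b^2v)\,e^{-\sigma^2v(1-b^2v/2)}\,1_{[b^2v\le t_0]}.$$

For $v>0$ we have $|m_b(v)|\le Mv^\alpha e^{-\sigma^2v/2}$ and $m_b(v)\to m(v)=av^\alpha e^{-\sigma^2v}$. Thus $m_b\to m$ in $L^1(0,\infty)$. As $\int_0^\infty m=c$, we obtain, again uniformly in $y$,

$$|K_b(y)-c\cos(y/b)|\le\int_0^\infty\min(2,bv|y|)\,|m(v)|\,dv+o(1).$$

The right-hand side is bounded uniformly in $y$ and $n$, and tends to zero for each $y$. So the variables $\xi_n=K_b(X-x)$ are uniformly bounded, and $\xi_n-c\cos((X-x)/b)\to0$ in $L^2$ by bounded convergence. By (3.2),

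$$\mathrm E\Big[\cos\frac{X-x}b\Big]\to0,\qquad\mathrm E\Big[\cos^2\frac{X-x}b\Big]=\frac12+\frac12\,\mathrm E\Big[\cos\frac{2(X-x)}b\Big]\to\frac12.$$

Therefore $\mathrm{Var}[S_n]=\mathrm{Var}[\xi_n]\to c^2/2$. Since the $\xi_n$ are uniformly bounded, Taylor's formula gives, for each real $u$,

$$\mathrm E[e^{iuS_n}]=\Big(1-\frac{u^2\,\mathrm{Var}[\xi_n]}{2n}+O(n^{-3/2})\Big)^n\to e^{-u^2c^2/4}.\qquad\square$$

*Proof of Theorem 2.1.* Put $\bar p_n=\mathrm E[p_{ng}]$ and $D_n=\pi h(\hat f_{nh}(x)-w_h(x))$. By (3.1) and (3.3),

$$\bar p_n=\mathrm E\left[\int_0^1\cos(sY/g)\,\phi_k(s)\,ds\right].$$

The inner integral is bounded by $\int_0^1|\phi_k|$. It equals one if $Y=0$, and otherwise tends to zero by the Riemann–Lebesgue lemma. Hence $\bar p_n\to p$, and we may take $n$ so large that $\bar p_n\le1-\epsilon_n$. Truncation at $1-\epsilon_n$ then moves $p_{ng}$ no further from $\bar p_n$, so that

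$$|\hat p_{ng}-\bar p_n|\le|p_{ng}-\bar p_n|.\tag{3.4}$$

Next, (3.1), (3.3) and the identity $\pi hw_h(x)=\int_0^1\cos(sx/h)\phi_w(s)\,ds$ show that $|\mathrm E[D_n]|\le2\int_0^1|\phi_w|$. Lemma 3.1, applied to both statistics in (3.1), now gives

$$\sqrt{\mathrm{Var}[p_{ng}]}=O(r_n(g)),\qquad\sqrt{\mathrm E[D_n^2]}=O(1+r_n(h)).\tag{3.5}$$

By (1.3),

$$\pi h\big(f^*_{nhg}(x)-w_h(x)\big)=\frac{D_n}{1-\bar p_n}+R_n,\qquad R_n=\frac{(\hat p_{ng}-\bar p_n)D_n}{(1-\hat p_{ng})(1-\bar p_n)}.\tag{3.6}$$

Since $1-\hat p_{ng}\ge\epsilon_n$, the Cauchy–Schwarz inequality together with (3.4) and (3.5) yields

$$\mathrm E[|R_n|]\le\frac{\sqrt{\mathrm{Var}[p_{ng}]\,\mathrm E[D_n^2]}}{\epsilon_n(1-\bar p_n)}=O\Big(\frac{r_n(g)}{\epsilon_n}\,(1+r_n(h))\Big)=o(r_n(h)).$$

The last step uses Condition 1.2 and the inequality $\min(1,r)(1+r)\le2r$.

Subtracting expectations in (3.6) and dividing by $\pi r_n(h)$, we get

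$$\frac h{r_n(h)}\big(f^*_{nhg}(x)-\mathrm E[f^*_{nhg}(x)]\big)=\frac1{\pi(1-\bar p_n)}\,\frac{D_n-\mathrm E[D_n]}{r_n(h)}+\frac{R_n-\mathrm E[R_n]}{\pi r_n(h)}.$$

The left-hand side is that of (2.1), and the last term tends to zero in $L^1$. By Lemma 3.1, $(D_n-\mathrm E[D_n])/r_n(h)$ converges in distribution to $N(0,c^2/2)$ with $c=A\,\Gamma(\alpha+1)\sigma^{-2-2\alpha}$. As $\bar p_n\to p$, Slutsky's lemma gives (2.1). $\square$

*Proof of Theorem 2.2.* Since $V$ has a density, $\mathrm P(Y=0)=p$. Also $h$, $g$ and $\epsilon_n$ tend to zero, so only the displayed relation in Condition 1.2 needs checking. By (ii),

$$r_n(h)=h^{2+2\alpha}n^{\eta_n/2},\qquad r_n(g)=g^{2+2\alpha}n^{\delta_n/2}.$$

Now $h^{2+2\alpha}=O((\log n)^{-1-\alpha})$, while (2.2) says that $n^{\eta_n/2}=o((\log n)^{1/2+\alpha})$. Thus $r_n(h)\to0$, and $\min(1,r_n(h))=r_n(h)$ for large $n$. Finally, (ii) and (iii) give

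$$\frac{r_n(g)}{\epsilon_nr_n(h)}=\Big(\frac{1+\eta_n}{1+\delta_n}\Big)^{1+\alpha}\exp\Big(-\big(\tfrac12+o(1)\big)(\eta_n-\delta_n)\log n\Big)\to0.$$

Hence Theorem 2.1 applies. $\square$
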